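\documentclass[a4paper,12pt,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\caJ}{\mathcal{J}}\newcommand{\caL}{\mathcal{L}}
\newcommand{\bbZ}{\mathbb{Z}}\newcommand{\bbC}{\mathbb{C}}
\newcommand{\Hom}{\mathrm{Hom}}\newcommand{\sym}{\mathrm{sym}}
\newcommand{\inv}{\mathrm{inv}}\newcommand{\arcs}{\mathrm{arc}}
\newcommand{\hg}{\widehat{\mathfrak g}}
\numberwithin{equation}{section}

\begin{document}

\title[Clans and ladder representations]{Clans and the resolution of ladder representations of classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

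\begin{abstract}
Renard has proved that Atobe's ladder representations of the $p$-adic groups $\mathbf{Sp}(2n)$ and
$\mathbf{SO}(2n+1)$ admit coresolutions by costandard modules, graded by the dimensions of the orbits
of the Langlands parameters. We give a short proof of this theorem by means of Jacquet modules. It
needs no perverse sheaves, no extension algebras and no previous knowledge of the character formula.
It also identifies the terms of the coresolution: they are indexed by involutions with signed fixed
points.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G_n$ be one of the split groups $\mathbf{Sp}(2n,F)$, $\mathbf{SO}(2n+1,F)$ over a $p$-adic field
$F$. Atobe \cite{Ato24} attaches to a \emph{ladder datum} $\caL$ an irreducible representation
$\pi(\caL)$ of $G_n$, the socle of a costandard module $J_0$. He writes its class as a signed sum of
costandard modules, in which cancellations occur. Let $[\pi(\caL)]=\sum_Jc_J[J]$ be what remains after
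cancellation, and let $\deg J$ be the difference between the dimensions of the orbits of the Langlands
parameters of $J$ and of $J_0$. Renard (\cite{Ren26b}, Theorem 3.4) has shown that
\begin{enumerate}
\item each non-zero coefficient $c_J$ equals $(-1)^{\deg J}$;
\item there is an exact sequence $0\to\pi(\caL)\to\caJ^0\to\caJ^1\to\cdots$, where $\caJ^k$ is the
direct sum of the $J$ of degree $k$ with $c_J\neq0$.
\end{enumerate}
We give a simpler proof of both assertions, for all ladder data (Theorem \ref{thm:main}).

The proof in \cite{Ren26b}, the only earlier one known to us, starts from Atobe's formula. It relies on
the $p$-adic Kazhdan--Lusztig conjecture, Kato's theory of extension algebras, the purity theorems of
Lusztig and Yun, Clifford theory for graded Hecke algebras, and the computation of extensions by Opdam
and Solleveld. It also requires a case by case study of socles and of orbit dimensions under each
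derivative. None of this is used here. Besides the general theory (Langlands classification, geometric
lemma, Casselman's criterion), we need only Arthur's parametrization with its basic properties
(\S\ref{sec:prelim}), and the rank function of the Bruhat order on involutions (\S\ref{ssec:clans}).

\subsection*{Earlier work}
The following ideas are borrowed.
\begin{itemize}
\item The construction by successive cokernels is due to Johnson \cite{Joh84}, for real groups. Renard
applied it to the present problem, after treating general linear groups in \cite{Ren26a}. The
cancellation of terms in pairs under a derivative comes from \cite{Ato24}, Lemma 4.8, and its use to
prove injectivity from \cite{Ren26b}, \S7.5.
\item Raising the exponents and coming back by derivatives is M\oe glin's method for constructing
packets (see \cite{Ato20}, \S3.4). That all ladder representations are reached in this way is in
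\cite{Ato24} and \cite{Ren26b}, Proposition 2.1.
\item Involutions with signed fixed points, or \emph{clans}, parametrize the orbits of
$\mathrm{GL}_p\times\mathrm{GL}_q$ on the flag variety (Matsuki and \=Oshima \cite{MO90}). The operation
$s*\gamma$ below is that of Richardson and Springer \cite{RS90}, with another convention for the signs.
\item Deng, Huang, Xu and Zhao \cite{DHXZ26} compare the representations of $G_n$ with those of the real
groups $\mathbf U(p,q)$, derivatives corresponding to translation functors; see also \cite{BT24}. We do
not use their results, but our argument follows this analogy. It imitates the characterization of
finite-dimensional representations by the vanishing of all their translates to the walls \cite{Vog81}.
\end{itemize}
From \cite{Ato24} and \cite{Ren26b}, our proofs assume only the definitions.

\subsection*{Structure of the proof}
We do not argue by induction on the rank of the group.

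\emph{The terms} (\S\ref{sec:clans}). To a clan $\gamma$ and a sequence of exponents $X$ we attach a
module $J_X(\gamma)$. A derivative lowers one exponent and leaves $\gamma$ unchanged. A single count shows
that the orbit dimension is a constant minus the length of $\gamma$. Since derivatives are exact, it is
enough to treat exponents which are positive and consecutive.

\emph{The constituents} (\S\ref{sec:const}). For positive exponents, counting one cuspidal
representation in Tadi\'c's formula produces the inequalities which define the Bruhat order. This
orders the constituents of $J_X(\gamma)$ and, by Frobenius reciprocity, provides maps to $J_X(\gamma)$.
It replaces both geometric inputs of \cite{Ren26b}.

\emph{The construction} (\S\ref{sec:johnson}). For consecutive exponents, each simple reflection $s$
gives a derivative $D_s$, and the ladder representation is the only constituent killed by all the $D_s$.
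It then suffices to keep track of the images of the successive cokernels under the $D_s$. The signs in (1)
are read off from the exact sequence at the end.

\subsection*{On the use of artificial intelligence}
This text, including its proofs, was written by the AI assistant Claude (Anthropic).

\section{Preliminaries}\label{sec:prelim}

Representations are smooth, complex and of finite length. We write $\times$ and $\rtimes$ for normalized
parabolic induction, and $[Y:L]$ for a Jordan--H\"older multiplicity. The letter $\rho$ denotes an
irreducible unitary cuspidal representation of some $\mathbf{GL}_d(F)$, and also the corresponding
representation of the Weil group $W_F$.

\subsection{Langlands parameters}\label{ssec:param}
Let $V$ be the standard representation of the dual group $\widehat G$, and $B$ its invariant form. We put
$\sym(B)=1$ or $-1$ according as $B$ is symmetric or alternating, and define $\sym(\rho)$ likewise for
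$\rho$ self-dual. Let
\[E_\rho=\{x\in\tfrac12\bbZ:\ \sym(\rho)(-1)^{2x}=\sym(B)\},\]
and let $S_a$ be the $a$-dimensional irreducible representation of $\mathrm{SL}_2(\bbC)$. We use Arthur's
correspondence \cite{Art13}, as recalled in \cite{Ato20}, \S3. An $L$-parameter, viewed on $V$, is a sum of
\emph{strings} $\rho|\cdot|^{(x+y)/2}\boxtimes S_{x-y+1}$. Such a string has \emph{line} $\rho$, \emph{top}
$x$ and \emph{bottom} $y$. Replacing each string by
$\rho|\cdot|^x\oplus\rho|\cdot|^{x-1}\oplus\cdots\oplus\rho|\cdot|^y$ gives the \emph{infinitesimal
character}, a representation of $W_F$ on $V$. Irreducible representations with the same cuspidal support
have the same infinitesimal character (\cite{Moe14}, \cite{Xu17}).

Let $\phi=\bigoplus_i\rho_i\boxtimes S_{2x_i+1}$ be a parameter with $\rho_i$ self-dual and
$x_i\in E_{\rho_i}$; its summands are called \emph{blocks}. Its packet consists of the tempered
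representations $\pi(\phi,\varepsilon)$, where $\varepsilon$ gives each block a sign, equal blocks having equal
signs and the product of all signs being $1$. They are square integrable exactly when the blocks are
distinct, and all the discrete series arise in this way. We extend the notation as follows. A block with
$x_i=-\frac12$ and sign $+$ is erased. We put $\pi(\phi,\varepsilon)=0$ if a block has $x_i=-\frac12$ and sign
$-$, if some $x_i\leq-1$, or if two equal blocks have opposite signs.

\subsection{Costandard modules}\label{ssec:std}
For $x-y\in\bbZ_{\geq0}$, the \emph{segment} $\Delta_\rho[x,y]$ is the socle of
$\rho|\cdot|^x\times\cdots\times\rho|\cdot|^y$. It has line $\rho$, top $x$, bottom $y$ and \emph{centre}
$(x+y)/2$. We put $\Delta_\rho[x,x+1]=\mathbf 1$ (the empty segment), and $\Delta_\rho[x,y]=0$ for $y>x+1$.

A \emph{costandard module} is a representation $J=\Delta_1\times\cdots\times\Delta_r\rtimes T$, where $T$ is
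irreducible tempered and the centres of the $\Delta_i$ are negative and non-decreasing. By the Langlands
classification, its socle $L(J)$ is irreducible, occurs once in $J$, and determines $T$ and the multiset of
non-empty segments. Every irreducible representation is an $L(J)$, and the $[J]$ form a basis of the
Grothendieck group.

Segments which are not linked commute (\cite{Zel80}, Theorem 9.7). Of two linked segments, one has both a
strictly smaller top and a strictly smaller centre. Hence:
\begin{itemize}
\item[(O)] A product of segments in which the tops are non-decreasing on each line is isomorphic to the
product of the same segments arranged by non-decreasing centres.
\end{itemize}

\subsection{Jacquet modules and derivatives}\label{ssec:deriv}
Let $\mu^*(\pi)$ be the sum of the classes of the Jacquet modules of $\pi$ for the standard Levi subgroups
$\mathbf{GL}_k(F)\times G_{n-k}$, $0\leq k\leq n$. For $\rho$ self-dual, the geometric lemma gives Tadi\'c's
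formula \cite{Tad95}:
\begin{multline}\label{eq:tadic}
\mu^*(\Delta_\rho[x,y]\rtimes\pi)=\sum_{\substack{a,b\geq0\\a+b\leq x-y+1}}
\big(\Delta_\rho[x,x-a+1]\times\Delta_\rho[-y,-y-b+1]\\
\otimes\Delta_\rho[x-a,y+b]\big)\rtimes\mu^*(\pi).
\end{multline}
We use two consequences of Casselman's criterion (\cite{Wal03}, \S III.1).
\begin{itemize}
\item[(C1)] If $T$ is a discrete series and $\Delta\otimes\pi'$ occurs in $\mu^*(T)$, with $\Delta$ a
non-empty segment, then $\Delta$ has positive centre.
\item[(C2)] A representation of $G_n$ whose constituents are discrete series is square integrable, hence
unitary and semisimple.
\end{itemize}

For $x\in\mathbb R$, let $r^{\rho,x}(\pi)$ be the direct summand of the Jacquet module of $\pi$ for
$\mathbf{GL}_d(F)\times G_{n-d}$ which collects the constituents $\rho|\cdot|^x\otimes\pi'$ (it is $0$ if
$d>n$). The restriction of $\rho$ to $H=\ker|\det|$ is a sum of irreducible compact representations, without
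multiplicity since $\mathbf{GL}_d(F)/H$ is cyclic. Choose one of them, $\rho^1$, and define the
\emph{derivative}
\[D_{\rho,x}(\pi)=\Hom_H(\rho^1,r^{\rho,x}(\pi)).\]
Compact representations are projective, so $D_{\rho,x}$ is an exact functor to the representations of
$G_{n-d}$. The functor $\Hom_H(\rho^1,\cdot)$ sends $\rho|\cdot|^x\otimes\pi'$ to $\pi'$.

We need three facts about $T=\pi(\phi,\varepsilon)\neq0$.
\begin{itemize}
\item[(T1)] Let $T$ be a discrete series, and let $x\in E_\rho$, $x\geq0$, be such that
$\rho\boxtimes S_{2x+1}$ is not a block of $\phi$. Then $\Delta_\rho[x,-x]\rtimes T=T_+\oplus T_-$, where
$T_\pm$ is obtained by adding two copies of this block with sign $\pm$ (\cite{Art13}; \cite{Ato20},
Theorem 3.1).
\item[(T2)] $D_{\rho,x}T=0$ unless $\rho\boxtimes S_{2x+1}$ is a block of $\phi$ (\cite{Ato20}, Lemma 4.1).
\item[(T3)] If $T$ is a discrete series with a block $\rho\boxtimes S_{2x+1}$, then $D_{\rho,x}T$ is obtained
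by replacing this block by $\rho\boxtimes S_{2x-1}$, with the same sign. For $x>0$ this is \cite{Xu17},
Lemma 7.3. For $x\leq0$ both sides vanish, by (C1) and by our conventions.
\end{itemize}
The next lemma is well known (see \cite{AM23}, \S3).

\begin{lemma}\label{lem:irr} Let $\rho$ be self-dual, $D=D_{\rho,x}$, and let $L$ be irreducible with
$DL\neq0$ and $D^2L=0$. Then the constituents of $DL$ are all isomorphic. If $x\neq0$, then $DL$ is
irreducible and determines $L$.
\end{lemma}

\begin{proof}
By Frobenius reciprocity, $L$ embeds in $\Pi=\rho|\cdot|^x\rtimes L'$ for a constituent $L'$ of $DL$. As
$DL'=0$, formula \eqref{eq:tadic} gives $[D\Pi]=2[L']$ if $x=0$, and $[D\Pi]=[L']$ if $x\neq0$. In the second
case $DL=L'$, and $L$ is the only constituent of $\Pi$ not killed by $D$.
\end{proof}

\section{Ladder representations and the main theorem}\label{sec:main}

\subsection{Ladder data}
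A ladder datum $\caL$ (\cite{Ato24}, Definition 3.1; \cite{Ren26b}, \S2.1) consists of a finite set of
self-dual $\rho$ and, for each of them, of exponents $x_1<\cdots<x_{t_\rho}$ in $E_\rho$, an integer
$0\leq l_\rho\leq t_\rho/2$ and a sign $\eta_\rho$. One forms
\[J_0=\mathop{\times}_\rho\mathop{\times}_{j=1}^{l_\rho}\Delta_\rho[x_j,-x_{t_\rho+1-j}]\rtimes\pi(\phi,\varepsilon),\]
where $\phi$ has the blocks $\rho\boxtimes S_{2x_i+1}$, $l_\rho<i\leq t_\rho-l_\rho$, with the signs
$(-1)^{i-l_\rho-1}\eta_\rho$. The conditions imposed on $\caL$ ensure that the segments are non-zero, that
$\pi(\phi,\varepsilon)$ is a discrete series, and that $J_0$ is a representation of $G_n$; this is all we use.
By (O), $J_0$ is costandard. The \emph{ladder representation} is $\pi(\caL)=L(J_0)$.

Write $[\pi(\caL)]=\sum_Jc_J[J]$ in the basis of costandard modules, and put $\Phi(\caL)=\{J:c_J\neq0\}$.
This expansion is unique, so the $c_J$ are also the coefficients obtained by collecting terms in Atobe's
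formula (\cite{Ato24}, Theorem 4.2), as in \cite{Ren26b}.

\subsection{The geometric degree}
Let $J$ be a costandard module, $\widehat G_0$ the centralizer in $\widehat G$ of its infinitesimal
character, and $\hg_0\subset\hg$ the corresponding Lie algebras. The parameter of $J$ defines a nilpotent
element $N\in\hg$, which lowers the exponents by one along each string. Let $d(J)$ be the dimension of the
$\widehat G_0$-orbit of $N$, so that
\[d(J)=\dim\hg_0-\dim Z_{\hg_0}(N).\]
For $J$ with the infinitesimal character of $J_0$, put $\deg J=d(J)-d(J_0)$.

\subsection{The main theorem}
\begin{thm}[Renard]\label{thm:main} For every ladder datum $\caL$:
\begin{enumerate}
\item $c_J=(-1)^{\deg J}$ for all $J\in\Phi(\caL)$;
\item the elements of $\Phi(\caL)$ other than $J_0$ have positive degree, and there is an exact sequence
\[0\to\pi(\caL)\to J_0\to\bigoplus_{\substack{J\in\Phi(\caL)\\ \deg J=1}}J\to
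\bigoplus_{\substack{J\in\Phi(\caL)\\ \deg J=2}}J\to\cdots.\]
\end{enumerate}
\end{thm}

\noindent From now on the $\rho$, $t_\rho$, $l_\rho$ and $\eta_\rho$ are those of $\caL$, and we let the
exponents vary.

\section{Clans, derivatives and degrees}\label{sec:clans}

\subsection{Clans}\label{ssec:clans}
Divide $I=\{1,\ldots,t\}$, $t=\sum_\rho t_\rho$, into intervals $I_\rho$ of cardinalities $t_\rho$, and put
$\rho_i=\rho$ for $i\in I_\rho$. A \emph{clan} $\gamma$ is an involution $\iota=\iota_\gamma$ of $I$
preserving each $I_\rho$, together with a sign at each fixed point. Its \emph{arcs} are the pairs
$(i,\iota(i))$ with $i<\iota(i)$. Its \emph{length} is
\[\ell(\gamma)=\ell(\iota)=\tfrac12\big(\inv(\iota)+\arcs(\iota)\big),\]
where $\inv$ counts the inversions and $\arcs$ the arcs.

Put $n_{k,m}(\iota)=\#\{i\leq k:\iota(i)\geq m\}$. In the Bruhat order, $\iota'\leq\iota$ if and only if
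$n_{k,m}(\iota')\leq n_{k,m}(\iota)$ for all $k,m$ (\cite{BB05}, Theorem 2.1.5). For involutions it is enough
to check this for $k<m$, because $k-n_{k,m}(\iota)$ is symmetric in $k$ and $m-1$. The involutions of $I$
form a graded poset for this order, with rank function $\ell$ (Incitti \cite{Inc04}; see also \cite{RS90}).
In particular
\begin{equation}\label{eq:incitti}
\iota'<\iota\ \Longrightarrow\ \ell(\iota')<\ell(\iota).
\end{equation}

Let $A=\langle a_+,a_-\mid a_+^2=a_-^2=1\rangle$. Reading the signs of the fixed points in $I_\rho$ from left
to right gives a word in $a_\pm$, hence an element $w_\rho(\gamma)\in A$. We call $(w_\rho(\gamma))_\rho$ the
\emph{type} of $\gamma$. Let $\gamma_0$ be the clan which, on each $I_\rho$, joins the $j$-th element from the
left to the $j$-th from the right for $j\leq l_\rho$, and fixes the others, with alternating signs starting
with $\eta_\rho$. Let $\Gamma$ be the set of clans of the same type as $\gamma_0$. For $\gamma\in\Gamma$, put
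\[\deg\gamma=\ell(\gamma_0)-\ell(\gamma).\]

A \emph{simple reflection} is a transposition $s=(i\ \ i+1)$ with $i$ and $i+1$ in the same $I_\rho$. It is a
\emph{descent} of $\gamma$ if $\iota(i)>\iota(i+1)$. It is \emph{neutral} if $i$ and $i+1$ are fixed points
with opposite signs. Otherwise it is an \emph{ascent}, and we define a clan $s*\gamma$ as follows:
\begin{itemize}
\item if $i$ and $i+1$ are both fixed (with equal signs), join them by an arc;
\item if not, put $s*\gamma=s\gamma s$, the clan obtained by exchanging the labels $i$ and $i+1$.
\end{itemize}
Let $\Gamma^s$ be the set of $\gamma\in\Gamma$ having $s$ as an ascent.

\begin{lemma}\label{lem:clans}
\begin{enumerate}
\item The map $u\mapsto s*u$ sends $\Gamma^s$ onto the set of $v\in\Gamma$ having $s$ as a descent, and lowers
the degree by one. The fibre of $v$ has two elements if $(i,i+1)$ is an arc of $v$, and is $\{svs\}$ otherwise.
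\item $\gamma_0$ is the only element of $\Gamma$ without ascent. All the other elements have positive degree.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Joining $i$ and $i+1$ adds one inversion and one arc, and deletes two equal adjacent letters from the
word. It can be undone with either sign. On the clans for which $\{i,i+1\}$ is not stable, conjugation by $s$
exchanges those with ascent $s$ and those with descent $s$. It keeps the word and the number of arcs, and the
clan with descent $s$ has two more inversions.

(2) If $\gamma$ has no ascent, then $\iota(i)-i$ is non-increasing on $I_\rho$. So the left ends of the arcs
come first, then the fixed points, then the right ends. Moreover $\iota$ decreases on the left ends, and the
signs alternate. An alternating word is reduced, hence determined by its value in $A$. Thus
$\gamma=\gamma_0$. By (1), an element of minimal degree has no ascent, which completes the proof.
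\end{proof}

\subsection{The module of a clan}
Let $X=(x_i)_{i\in I}$, $x_i\in E_{\rho_i}$, be non-decreasing on each $I_\rho$. We say that $X$ is
\emph{regular} if it is strictly increasing on each $I_\rho$. For $\gamma\in\Gamma$, put
\[J_X(\gamma)=\mathop{\times}_{i<\iota(i)}\Delta_{\rho_i}[x_i,-x_{\iota(i)}]\rtimes T_X(\gamma),\]
the factors being ordered by increasing $i$. Here $T_X(\gamma)=\pi(\phi,\varepsilon)$ has the block
$\rho_i\boxtimes S_{2x_i+1}$, with the sign of $i$, for each fixed point $i$. This makes sense, since the
product of the signs, the determinant of $\phi$ and the parity of its dimension depend only on the type. For
the exponents of $\caL$, we have $J_X(\gamma_0)=J_0$.

Let $X$ be regular. Then $J_X(\gamma)\neq0$ if and only if $\gamma$ is \emph{$X$-admissible}, meaning that
\begin{equation}\label{eq:adm}
x_i+x_{\iota(i)}\geq-1\text{ for all }i,\text{ and every fixed }i\text{ with }x_i=-\tfrac12\text{ has sign }+.
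\end{equation}
In that case $J_X(\gamma)$ is costandard by (O), and $T_X(\gamma)$ is a discrete series. We write $L_X(\gamma)$
for the socle. The parameter is $\bigoplus_{i\in I}V_i$, where $V_i$ is the string (possibly zero) with line
$\rho_i$, top $x_{\iota(i)}$ and bottom $-x_i$. The non-zero strings determine $\iota$, since
$x_{\iota(i)}=-1-x_i$ when $V_i=0$. The signs are determined by $T_X(\gamma)$ and \eqref{eq:adm}. So
\emph{distinct $X$-admissible clans give non-isomorphic costandard modules}.

\begin{lemma}\label{lem:deriv}
\begin{enumerate}
\item $D_{\rho,x}J_X(\gamma)=0$ unless $(\rho,x)=(\rho_i,x_i)$ for some $i$.
\item Let $X$ be regular, $D=D_{\rho_i,x_i}$, and let $X'$ be obtained by replacing $x_i$ by $x_i-1$. Then
$DJ_X(\gamma)\simeq J_{X'}(\gamma)$ and $D^2J_X(\gamma)=0$, for all $\gamma\in\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $J_X(\gamma)\neq0$, since a failure of \eqref{eq:adm} persists when an exponent is lowered. By
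the geometric lemma, $D_{\rho,x}J_X(\gamma)$ has a filtration whose quotients are obtained from the induced
representation $J_X(\gamma)$ by changing one factor in its place, in one of three ways:
\[\Delta_\rho[x,y]\rightsquigarrow\Delta_\rho[x-1,y],\qquad
\Delta_\rho[y,-x]\rightsquigarrow\Delta_\rho[y,-x+1],\qquad T\rightsquigarrow D_{\rho,x}T.\]
(An empty segment contributes $0$, in agreement with our conventions.) By (T2), these require an index $i$
with $(\rho_i,x_i)=(\rho,x)$ which is, respectively, a left end, a right end, or fixed. This proves (1). For
$X$ regular the index is unique, so there is only one quotient. It is $J_{X'}(\gamma)$, by (T3) when $i$ is
fixed. Finally $DJ_{X'}(\gamma)=0$ by (1).
\end{proof}

\subsection{Degrees}
We count the centralizer of $N$ by pairs of strings, as in \cite{Ren26b}, Lemma 3.2, and evaluate the result
in closed form.

\begin{prop}\label{prop:degree} Let $X$ be regular. The modules $J_X(\gamma)$, for $X$-admissible
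$\gamma\in\Gamma$, have the same infinitesimal character, and $d(J_X(\gamma))+\ell(\gamma)$ does not depend on
$\gamma$.
\end{prop}

\begin{proof}
For $y\in E_\rho$, the multiplicity of $\rho|\cdot|^y$ in the infinitesimal character is
$\#\{i\in I_\rho:x_i\geq y\}-\#\{i\in I_\rho:-x_i>y\}$, which does not involve $\gamma$.

Identify $\hg$ with the tensors of symmetry $-\sym(B)$ in $V\otimes V$. Then $Z_{\hg_0}(N)$ consists of those
which are fixed by $W_F$ and killed by $N$. The space $V_i\otimes V_j$ has no vector fixed by $W_F$ unless
$\rho_i=\rho_j=\rho$. In that case, by the Clebsch--Gordan rule, the kernel of $N$ on it is
\[\bigoplus_k(\rho\otimes\rho)|\cdot|^{k-x_i-x_j},\qquad
0\leq k\leq\min(x_i+x_{\iota(i)},\,x_j+x_{\iota(j)}).\]
So its $W_F$-fixed part has dimension one if
\begin{equation}\label{eq:pairs}
x_i+x_j\geq0,\qquad j\leq\iota(i),\qquad i\leq\iota(j),
\end{equation}
and is zero otherwise. For $i=j$ the fixed tensor has $k=2x_i$ and symmetry $\sym(\rho)(-1)^k=\sym(B)$, so it
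is not in $\hg$. Hence $\dim Z_{\hg_0}(N)$ is the number of pairs $i<j$ in a common $I_\rho$ which satisfy
\eqref{eq:pairs}.

If $x_i+x_j<0$, then $x_j\leq-1-x_i\leq x_{\iota(i)}$ by \eqref{eq:adm}, and likewise $x_i\leq x_{\iota(j)}$.
So dropping the first condition of \eqref{eq:pairs} adds a number of pairs which depends only on $X$. Putting
$h=\iota(j)$, the other two conditions read $i\leq h$ and $\iota(h)\leq\iota(i)$. They have $t+\inv(\iota)$
ordered solutions $(i,j)$, of which $t-\arcs(\iota)$ have $i=j$. This leaves $\ell(\gamma)$ solutions with
$i<j$.
\end{proof}

\section{Constituents of the costandard modules}\label{sec:const}

In this section, \emph{$X$ is regular and all the $x_i$ are positive}. Every $\gamma\in\Gamma$ is then
admissible, and we omit the index $X$.

\subsection{The parameters of the constituents}
\begin{lemma}\label{lem:closed} For $\gamma\in\Gamma$, every constituent of $J(\gamma)$ is an $L(\gamma')$ with
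$\gamma'\in\Gamma$.
\end{lemma}

\begin{proof}
Let $L(J')$ be a constituent. Suppose that $J'$ has segments on the line $\rho$, and let $x$ be their smallest
top. By (O), a segment with this top can be placed first, so $D_{\rho,x}L(J')\neq0$ by Frobenius reciprocity.
Lemma \ref{lem:deriv}(1) gives $x>0$. Thus the segments of $J'$ have positive tops and, their centres being
negative, negative bottoms. So every string of $J'$ has top $\geq0$ and bottom $\leq0$.

For such a parameter, the number of strings with line $\rho$ and top $x\geq0$ is the multiplicity of
$\rho|\cdot|^x$ in the infinitesimal character minus that of $\rho|\cdot|^{x+1}$. Hence $J'$, like $J(\gamma)$,
has one string of line $\rho_i$ and top $x_i$ for each $i$, and no other. Duality permutes these strings by an
involution of $I$, whose fixed points correspond to the blocks of the tempered part. So $J'=J(\gamma')$ for a
clan $\gamma'$.

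It remains to compare the types. For a discrete series $T$, let $w_\rho(T)\in A$ be given by the signs of its
blocks on the line $\rho$, in increasing order. Put $A_\rho=\{1\}$ if $E_\rho=\bbZ$, and $A_\rho=\{1,a_+\}$
otherwise. If $T$ is not cuspidal, it has a non-zero derivative. By (T1)--(T3), it then embeds in some
$\tau\rtimes T'$, where the discrete series $T'$ is obtained by lowering one block, by erasing a block
$\rho\boxtimes S_2$ of sign $+$, or by erasing two adjacent blocks of equal signs. None of these operations
changes the cosets $A_\rho w_\rho(T)$. By induction, these cosets depend only on the cuspidal representation of
a group $G_m$ which occurs in the cuspidal support of $T$. This representation is the same for $T(\gamma)$ and
$T(\gamma')$, so $w_\rho(\gamma')\in A_\rho w_\rho(\gamma)$. Both words have length congruent to $t_\rho$ modulo
$2$. Hence $w_\rho(\gamma')=w_\rho(\gamma)$.
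\end{proof}

\subsection{Jacquet modules and the Bruhat order}
The module $J(\gamma)$ is induced from the irreducible representation
\[\sigma(\gamma)=\bigotimes_{i<\iota(i)}\Delta_{\rho_i}[x_i,-x_{\iota(i)}]\otimes T(\gamma)\]
of a standard Levi subgroup $M_\iota$. This subgroup and the segments depend only on $\iota=\iota_\gamma$. Let
$R_\iota(Y)$ be the direct summand of the Jacquet module of $Y$ for $M_\iota$ on which each general linear
factor acts with the cuspidal support of the corresponding segment. The functor $R_\iota$ is exact, and
Frobenius reciprocity gives
\begin{equation}\label{eq:frob}
\Hom(Y,J(\gamma))=\Hom_{M_\iota}(R_\iota(Y),\sigma(\gamma)).
\end{equation}

\begin{prop}\label{prop:bruhat} Let $\gamma,\gamma'\in\Gamma$, with involutions $\iota,\iota'$.
\begin{enumerate}
\item If $R_{\iota'}(J(\gamma))\neq0$, then $\iota'\leq\iota$.
\item $R_\iota(L(\gamma))=R_\iota(J(\gamma))\simeq\sigma(\gamma)$.
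\end{enumerate}
\end{prop}

\begin{proof}
Let $\tau\otimes\pi'$ be a constituent of $\mu^*(J(\gamma))$. By \eqref{eq:tadic}, the cuspidal support of
$\tau$ is the sum of
\begin{itemize}
\item an initial part, possibly empty, of the sequence
$\rho_i|\cdot|^{x_i},\rho_i|\cdot|^{x_i-1},\ldots,\rho_i|\cdot|^{-x_{\iota(i)}}$, for each non-fixed $i$;
\item the support of some $\tau_0$, where $\tau_0\otimes\pi_0$ is a constituent of $\mu^*(T(\gamma))$.
\end{itemize}
Embed $\tau_0$ in a product of segments with non-decreasing centres. The first centre is positive by (C1), so
all of them are. Thus, if the support of $\tau_0$ contains $\rho|\cdot|^{-y}$ with $y>0$, it also contains
$\rho|\cdot|^y$. We conclude:
\begin{itemize}
\item[$(*)$] Let $k<m$ in $I_\rho$, and suppose that the exponents of $\tau$ on the line $\rho$ are all
$\leq x_k$. Then each copy of $\rho|\cdot|^{-x_m}$ in the support of $\tau$ comes from an index $i\leq k$ with
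$\iota(i)\geq m$. In particular there are at most $n_{k,m}(\iota)$ copies.
\end{itemize}

(1) Let $k<m$ in $I_\rho$. By transitivity of Jacquet modules, there is a $\tau$ as above whose support is the
sum of the supports of the segments of $\sigma(\gamma')$ with index $i\leq k$. It satisfies the hypothesis of
$(*)$. Since the $x_i$ are positive, it contains $\rho|\cdot|^{-x_m}$ exactly $n_{k,m}(\iota')$ times. So
$n_{k,m}(\iota')\leq n_{k,m}(\iota)$. If $k<m$ lie in different intervals, both numbers are $0$. Hence
$\iota'\leq\iota$.

(2) Let $(k,m)$ be the arc of $\iota$ with the smallest left end, and write $J(\gamma)=\Delta\rtimes J_1$, with
$\Delta=\Delta_\rho[x_k,-x_m]$. Suppose that $\tau$ has the support of $\Delta$. By $(*)$, its element
$\rho|\cdot|^{-x_m}$ comes from the index $k$. The initial part attached to $k$ is then the whole sequence, and
all the other contributions are empty. So $\Delta\otimes J_1$ is the only term of Tadi\'c's formula with this
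support. The module $J_1$ has the same form as $J(\gamma)$, with one arc less. Repeating the argument, we obtain
$R_\iota(J(\gamma))\simeq\sigma(\gamma)$. Its submodule $R_\iota(L(\gamma))$ is non-zero by \eqref{eq:frob}.
\end{proof}

\begin{cor}\label{cor:order} Every constituent of $J(\gamma)/L(\gamma)$ is an $L(\gamma')$ with
$\gamma'\in\Gamma$ and $\deg\gamma'>\deg\gamma$.
\end{cor}

\begin{proof}
By Lemma \ref{lem:closed} it is an $L(\gamma')$, and $R_{\iota'}(L(\gamma'))\neq0$. So $\iota'\leq\iota$. Since
$R_\iota$ kills $J(\gamma)/L(\gamma)$, we have $\iota'\neq\iota$, and \eqref{eq:incitti} applies.
\end{proof}

\begin{cor}\label{cor:maps} Let $\gamma\in\Gamma$. Let $Y$ be a representation whose constituents are among the
$L(\gamma')$, $\gamma'\in\Gamma$, $\deg\gamma'\geq\deg\gamma$, and such that $[Y:L(\gamma)]=1$. Then there is a
map $Y\to J(\gamma)$ whose kernel does not have $L(\gamma)$ as a constituent.
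\end{cor}

\begin{proof}
By Proposition \ref{prop:bruhat} and \eqref{eq:incitti}, $R_\iota$ kills the constituents $L(\gamma')$ of $Y$ with
$\iota'\neq\iota$, and sends the others to $\sigma(\gamma')$. For the latter, the discrete series $T(\gamma')$
determines $\gamma'$.

Write $M_\iota=M'\times G_m$. For each compact open subgroup $K$ of $M'$, the representation $R_\iota(Y)^K$ of
$G_m$ has finite length, and it is semisimple by (C2). So $R_\iota(Y)$ is semisimple under $G_m$. Its
$T(\gamma)$-isotypic component is an $M_\iota$-stable direct summand, isomorphic to $\sigma(\gamma)$. By
\eqref{eq:frob}, there is a non-zero map $Y\to J(\gamma)$. Its image contains the socle $L(\gamma)$, which occurs
only once in $Y$.
\end{proof}

\section{A Johnson-type construction}\label{sec:johnson}

For $X$ regular, put $\caJ^k_X=\bigoplus_{\gamma\in\Gamma,\,\deg\gamma=k}J_X(\gamma)$, so that
$\caJ^0_X=J_X(\gamma_0)$. We shall construct an exact sequence
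\begin{equation}\label{eq:res}
0\to L_X(\gamma_0)\to\caJ_X^0\to\caJ_X^1\to\caJ_X^2\to\cdots.
\end{equation}
In \S\S\ref{ssec:walls} and \ref{ssec:coker}, we assume that \emph{the $x_i$ are positive and consecutive}:
$x_{i+1}=x_i+1$ whenever $i$ and $i+1$ lie in the same $I_\rho$. We again omit the index $X$.

\subsection{Derivatives at the walls}\label{ssec:walls}
For a simple reflection $s=(i\ \ i+1)$ in $I_\rho$, put $D_s=D_{\rho,x_{i+1}}$.

\begin{lemma}\label{lem:wall}
\begin{enumerate}
\item The $D_sJ(u)$, $u\in\Gamma^s$, are pairwise non-isomorphic costandard modules.
\item If $v\in\Gamma\smallsetminus\Gamma^s$, then $D_sJ(v)\simeq\bigoplus_{u\in\Gamma^s,\ s*u=v}D_sJ(u)$.
\item $D_sL(u)$ is the socle of $D_sJ(u)$ for $u\in\Gamma^s$, and $D_sL(v)=0$ for
$v\in\Gamma\smallsetminus\Gamma^s$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:deriv}, $D_sJ(\gamma)\simeq J_{X'}(\gamma)$, where the only repetition in $X'$ is
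$x'_i=x'_{i+1}=x_i$. There are three cases.
\begin{itemize}
\item If $s$ is neutral, two equal blocks have opposite signs, and $J_{X'}(\gamma)=0$.
\item If $(i,i+1)$ is an arc, it gives the segment $\Delta_\rho[x_i,-x_i]$. The other segments have negative
centres, so this one can be placed last, by (O). By (T1), $J_{X'}(\gamma)$ is the sum of the two modules
$J_{X'}(u)$ with $s*u=\gamma$.
\item Otherwise $J_{X'}(\gamma)$ is costandard, by (O). Its segments and its tempered part record exactly the
clan $\gamma$ up to the exchange of the labels $i$ and $i+1$, that is, the set $\{\gamma,s\gamma s\}$. This set
has exactly one element in $\Gamma^s$.
\end{itemize}
This proves (1) and (2).

(3) By Lemmas \ref{lem:irr} and \ref{lem:deriv}, the non-zero $D_sL(\gamma)$ are irreducible and pairwise
non-isomorphic. So the socle $\Sigma_u$ of $D_sJ(u)$ is isomorphic to $D_sL(\gamma)$ for some constituent
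$L(\gamma)$ of $J(u)$. Then $\Sigma_u$ embeds in $D_sJ(\gamma)$, and (1) and (2) force $\gamma=u$ or
$\gamma=s*u$. The second case is excluded by Corollary \ref{cor:order}, since $\deg(s*u)<\deg u$. Thus
$D_sL(u)=\Sigma_u$. Finally, any non-zero $D_sL(v)$ is an irreducible submodule of $D_sJ(v)$, hence isomorphic to
some $\Sigma_u=D_sL(u)$, and then $v=u\in\Gamma^s$.
\end{proof}

\noindent In particular, if the constituents of $Y$ are among the $L(\gamma)$, $\gamma\in\Gamma$, then
\begin{equation}\label{eq:mult}
[Y:L(u)]=[D_sY:D_sL(u)]\qquad(u\in\Gamma^s).
\end{equation}

\subsection{Successive cokernels}\label{ssec:coker}
\begin{prop}\label{prop:consec} If the $x_i$ are positive and consecutive, there is an exact sequence
\eqref{eq:res}.
\end{prop}

\begin{proof}
Write $\caJ^k=U^k_s\oplus Q^k_s$, where $U_s^k$ collects the summands $J(u)$ with $u\in\Gamma^s$, and $Q_s^k$ the
others. By Lemmas \ref{lem:clans}(1) and \ref{lem:wall}(2),
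\begin{equation}\label{eq:shift}
D_sQ_s^k\simeq D_sU_s^{k+1}.
\end{equation}
Starting with $Y_1=J(\gamma_0)/L(\gamma_0)$, we construct exact sequences
\[0\to Y_k\xrightarrow{f_k}\caJ^k\to Y_{k+1}\to0\qquad(k\geq1)\]
such that each $Y_k$ has the following properties:
\begin{itemize}
\item[(a)] its constituents are among the $L(\gamma)$, $\gamma\in\Gamma\smallsetminus\{\gamma_0\}$;
\item[(b)] $D_sY_k\simeq D_sU_s^k$ for every simple reflection $s$.
\end{itemize}
Splicing these sequences gives \eqref{eq:res}. For $Y_1$, (a) is Corollary \ref{cor:order}. As $\gamma_0$ has no
ascent, we have $D_sL(\gamma_0)=0$ and $J(\gamma_0)=Q_s^0$, so (b) follows from \eqref{eq:shift}. Assume now that
$Y_k$ satisfies (a) and (b).

\emph{Step 1: the map.} Every $\gamma\neq\gamma_0$ in $\Gamma$ has an ascent $s$, by Lemma \ref{lem:clans}(2).
Then (b) and \eqref{eq:mult} give
\[[Y_k:L(\gamma)]=[U_s^k:L(\gamma)].\]
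By Corollary \ref{cor:order}, this is $0$ if $\deg\gamma<k$, and $1$ if $\deg\gamma=k$. So Corollary
\ref{cor:maps} provides a map $Y_k\to J(\gamma)$ for each $\gamma$ of degree $k$. We take these maps as the
components of $f_k$.

\emph{Step 2: injectivity.} Fix $s$, and let $g:Y_k\to U_s^k$ be the first component of $f_k$. By construction,
$\ker g$ has no constituent $L(u)$ with $u\in\Gamma^s$ of degree $k$. By \eqref{eq:mult}, $\ker D_sg$ has none of
the corresponding $D_sL(u)$ as a constituent. But by (b) and Lemma \ref{lem:wall}(3), the socle of $D_sY_k$ is
the sum of these $D_sL(u)$. Hence $D_sg$ is injective. It follows that $D_s(\ker f_k)=0$ for every $s$. By (a)
and Lemmas \ref{lem:clans}(2) and \ref{lem:wall}(3), no constituent of $Y_k$ is killed by all the $D_s$. So
$\ker f_k=0$.

\emph{Step 3: the cokernel.} The module $Y_{k+1}=\mathrm{coker}f_k$ satisfies (a), by Corollary
\ref{cor:order}. The source and target of $D_sg$ have the same length by (b), so $D_sg$ is an isomorphism. Thus
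the image of $D_sf_k$ is a complement of $D_sQ^k_s$ in $D_s\caJ^k$, and
$D_sY_{k+1}\simeq D_sQ_s^k\simeq D_sU_s^{k+1}$. This is (b) for $Y_{k+1}$.
\end{proof}

\subsection{Proof of the main theorem}
Let $X_\caL$ be the sequence of exponents of $\caL$. Choose a positive and consecutive sequence whose entries
are at least those of $X_\caL$. Lower its first entry, one unit at a time, to that of $X_\caL$, then its second
entry, and so on. All the sequences met in this way are regular. The clan $\gamma_0$ is admissible for each of
them, because it is $X_\caL$-admissible. Proposition \ref{prop:consec} gives \eqref{eq:res} for the first one.

Suppose that \eqref{eq:res} holds for one of these sequences $X$. Let $X'$ be the next one, and $D$ the
corresponding derivative. By Lemma \ref{lem:deriv}, applying $D$ gives an exact sequence
\[0\to DL_X(\gamma_0)\to\caJ^0_{X'}\to\caJ^1_{X'}\to\cdots.\]
The class of $DL_X(\gamma_0)$ is therefore a non-empty signed sum of distinct costandard modules, so it is not
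zero. Being a submodule of $J_{X'}(\gamma_0)$, the module $DL_X(\gamma_0)$ contains $L_{X'}(\gamma_0)$, with
multiplicity one. All its constituents are isomorphic, by Lemma \ref{lem:irr}. Hence
$DL_X(\gamma_0)=L_{X'}(\gamma_0)$, and \eqref{eq:res} holds for $X'$.

We thus obtain \eqref{eq:res} for $X=X_\caL$. Taking classes in the Grothendieck group,
\begin{equation}\label{eq:char}
[\pi(\caL)]=\sum_{\gamma\in\Gamma,\ X\text{-admissible}}(-1)^{\deg\gamma}[J_X(\gamma)].
\end{equation}
The modules on the right are distinct costandard modules. So they are the elements of $\Phi(\caL)$, and the
coefficient of $J_X(\gamma)$ is $(-1)^{\deg\gamma}$. By Proposition \ref{prop:degree},
$\deg J_X(\gamma)=\deg\gamma$, which is positive for $\gamma\neq\gamma_0$ by Lemma \ref{lem:clans}(2). Therefore
\eqref{eq:char} is Theorem \ref{thm:main}(1), and \eqref{eq:res} is Theorem \ref{thm:main}(2). \qed

\begin{rmk} Formula \eqref{eq:char} is a form of Atobe's formula without cancellation. For example, the trivial
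representation of $\mathbf{SO}(5,F)$ has $X=(-\frac32,-\frac12,\frac12,\frac32)$ and $l=2$. The admissible
elements of $\Gamma$ have the involutions $(14)(23)$, $(14)$, $(13)(24)$ and $(13)$, all signs being $+$. Their
lengths are $4,3,3,2$. Writing $\mathrm{St}$ for a Steinberg representation, we recover the familiar sequence
\[0\to\mathbf 1\to|\cdot|^{-\frac32}\times|\cdot|^{-\frac12}\rtimes\mathbf 1\to
\big(|\cdot|^{-\frac32}\rtimes\mathrm{St}\big)\oplus\big(\Delta[-\tfrac12,-\tfrac32]\rtimes\mathbf 1\big)\to\mathrm{St}\to0.\]
\end{rmk}

\end{document}
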